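\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Necessary and sufficient conditions for processes with prescribed local form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{{\sf E}}
\renewcommand{\P}{{\sf P}}
\newcommand{\X}{{\sf X}}
\newcommand{\Y}{{\sf Y}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cF}{{\cal F}}
\newcommand{\ed}{\stackrel{{\rm d}}{=}}
\newcommand{\cd}{\stackrel{{\rm d}}{\rightarrow}}

\begin{document}
\maketitle

\begin{abstract}
\noindent We characterise the families of non-degenerate self-similar
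processes that occur as the local forms of a single random process, at
every point of the line or of any given subset. For example, a process
that is locally a linear fractional stable motion with stability index
$\alpha(u)$ and self-similarity index $h(u)$ exists precisely when
$\alpha$ is of Baire class one and $h$ satisfies a logarithmic
condition, which some continuous functions fail. We also find the exact
condition on $\alpha$ in the localisability theorem of Falconer and
L\'evy V\'ehel for multistable Poisson sums.
\end{abstract}

\section{Introduction}

In this paper we determine which families of non-degenerate local forms
a random process on the line can have.

Many models for non-stationary data are designed to resemble, near each
time $u$, a simpler process whose roughness or jump intensity depends on
$u$. The resemblance is expressed by a scaling limit
\begin{equation}
\lim_{r\searrow 0}\frac{Y(u+rt)-Y(u)}{r^{h(u)}}=Y_u'(t).\label{loc}
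\end{equation}
When a non-trivial limit exists in finite dimensional distributions,
$Y$ is {\it $h(u)$-localisable} at $u$ with {\it local form} $Y_u'$, and
when it exists in distribution on a space of paths, $Y$ is {\it strongly
localisable}. Local forms are self-similar. Falconer \cite{F1,F2} proved
that almost all of them are sssi, that is self-similar with stationary
increments; see \cite{SSH} for extensions.

The opposite problem is to find $Y$ when the local forms are given.
Following work on multifractional Brownian and stable motions
\cite{BJR,PL,StT}, Falconer and L\'evy V\'ehel \cite{FL} treated it by
taking the diagonal $Y(t)=X(t,t)$ of a random field. Their main result
\cite[Theorem 9.2]{FL} gives processes with $\alpha(u)$-stable local
forms, provided that $\alpha$ and a kernel satisfy H\"older conditions
of order greater than $h$. For strong localisability it needs either
$\alpha(u)<1$, or $\alpha(u)>1$ together with H\"older continuous
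derivatives and continuous paths. Related constructions are in
\cite{FLL,LL,Lo}.

The weakest hypotheses known to us come from integrals in which the
parameter depends on the variable of integration. Falconer and Liu
\cite{FLiu} obtained stable L\'evy local forms when $\alpha$ is
continuous with $\alpha(v)-\alpha(u)=o(1/|\log|v-u||)$, see also
\cite{FanL}. A similar modulus for $h$ gives fractional Brownian local
forms \cite{LMS} and, as Mies and Sikkens \cite{MS} have recently shown,
linear fractional stable ones with fixed $\alpha$ and $h>1/\alpha$. All
of these are sufficient conditions, and each concerns a particular type
of local form.

Here we start from an arbitrary family $\{Z_u\}$ of
$h(u)$-self-similar processes, with no integral representation or
moment assumption, and with any indices $h(u)>0$. We introduce a
condition called coherence and prove that it is sufficient for there to
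be a process with $Y_u'=Z_u$ at every $u$. If the $Z_u$ are
non-degenerate it is also necessary. This holds for localisability, and
for strong localisability with either continuous or c\`adl\`ag paths.
For sssi families on $\R$, coherence means that the law of $Z_u$ is a
Baire class one function of $u$, and that for each $\epsilon>0$ there is
a positive function $\delta$ with
$$|h(u)-h(v)|\log\frac1{|u-v|}\le\epsilon
\quad\mbox{whenever}\quad 0<|u-v|<\min\{\delta(u),\delta(v)\}.$$
Thus the logarithmic conditions of earlier work reflect a real
obstruction, but one that concerns $h$ alone. Other parameters may have
a dense set of jumps.

Our construction uses independent copies of the $Z_u$ on randomly
chosen ranges of position and scale, so that a given position and scale
are unlikely to be near a join. Several ingredients have precedents.
Conditions with two values of $\delta$ were used by Lee, Tang and Zhao
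\cite{LTZ} to describe Baire class one functions, and Lemma
\ref{select} is a variant of the recovery of such functions from values
attached to intervals \cite{DEO,Gl}. Different approximations to a
parameter are used at different scales in \cite{AJT,AL}, to prescribe
H\"older exponents. Our necessity proof, like the arguments of
\cite{F1,F2,SSH}, compares enlargements about nearby points at which
(\ref{loc}) holds uniformly.

Section 3 derives the necessary conditions, and shows on the way that
only countably many of the local forms (\ref{loc}) can fail to be sssi.
Section 4 contains the construction and the main result, Theorem
\ref{main}, which is applied to multifractional and multistable
processes in Section 5. In Section 6 we return to the diagonal process
of \cite[Theorem 9.2]{FL}. We show that the exact requirement there is
$\alpha(v)-\alpha(u)=o(|v-u|^h)$, and that the same requirement serves
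for strong localisability throughout $0<\alpha(u)<2$.

\section{Processes and families of local forms}

We first fix notation that lets us handle three modes of convergence
together. The symbol $\cK$ denotes any one of the following classes of
real processes on $\R$, and $\Rightarrow$ denotes convergence in that
class.
\begin{itemize}
\item[$\cP$:] processes that are continuous in probability, with
convergence of finite dimensional distributions;
\item[$\cC$:] processes with paths in $C(\R)$, with convergence in
distribution for the locally uniform topology;
\item[$\cD$:] processes with paths in the c\`adl\`ag space $D(\R)$, with
convergence in distribution for the Skorohod $J_1$ topology.
\end{itemize}
Let $\pi(V,W)$ be the Prokhorov distance between the laws of $V$ and $W$
on $\R^{\Q}$, $C(\R)$ or $D(\R)$ respectively, for some fixed compatible
metric on that space. Then $\pi$ is a separable metric on the laws in
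$\cK$. Convergence in $\pi$ is the same as $\Rightarrow$ in $\cC$ and
$\cD$, and is implied by it in $\cP$. We refer to \cite{Ka} for these
matters.

Write
$$\theta_sy(t)=y(s+t)-y(s),$$
so that $\theta_s\theta_{s'}=\theta_{s+s'}$. For $h>0$, a process $Z$ is
{\it $h$-self-similar} if $Z(c\,\cdot)\ed c^hZ$ for all $c>0$. It has
{\it stationary increments} if $\theta_sZ\ed Z$ for all $s$. A
self-similar process vanishes at $0$. In $\cD$ it has no fixed
discontinuity, since scaling excludes one at $0$ and would turn any
other into uncountably many. A process is {\it non-trivial} if it is not
the zero process, and a self-similar $Z$ is {\it non-degenerate} if
$$\Lambda(Z):=|Z(1)|+|Z(-1)|>0\quad\mbox{almost surely}.$$
Non-trivial Gaussian and stable self-similar processes are
non-degenerate.

We use two standard consequences of the continuous mapping theorem.
\begin{itemize}
\item[(A)] The map $(c,V)\mapsto cV$ is $\pi$-continuous for $c\ge0$.
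Hence if $c_n>0$, and $V_n\to V$ and $c_nV_n\to W$ in $\pi$ with $V,W$
non-trivial, then $c_n\to c\in(0,\infty)$ and $W\ed cV$. If $W\ed V$
then $c=1$. The same holds for real random variables.
\item[(B)] Let $Z$ be self-similar. If $\pi(V_n,Z)\to0$ then the finite
dimensional distributions at rational times converge. If
$V_n\Rightarrow Z$ then $\theta_sV_n\Rightarrow\theta_sZ$ for every $s$.
\end{itemize}

We say that $Y\in\cK$ is {\it $h(u)$-localisable in $\cK$} at $u$, where
$h(u)>0$, if
$$Y_{u,r}:=\frac{Y(u+r\,\cdot)-Y(u)}{r^{h(u)}}\Rightarrow Y_u'
\quad(r\searrow0)$$
for some non-trivial $Y_u'\in\cK$. This is localisability when
$\cK=\cP$ and strong localisability otherwise. (A process satisfying
(\ref{loc}) at every point is automatically continuous in probability.)
The local form is $h(u)$-self-similar, and enlargements about different
points are related by
\begin{equation}
Y_{v,r}=r^{h(u)-h(v)}\,\theta_{(v-u)/r}Y_{u,r}.\label{shift}
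\end{equation}

Let $E$ be any subset of $\R$. A {\it family} on $E$ assigns to each
$u\in E$ a number $h(u)>0$ and a non-trivial $h(u)$-self-similar process
$Z_u\in\cK$. A {\it gauge} is any function $\delta:E\to(0,1)$, and
$u,v\in E$ are {\it $\delta$-close} if
$0<|u-v|<\min\{\delta(u),\delta(v)\}$. We call the family
{\it coherent} if for every $\epsilon>0$ there is a gauge $\delta$ such
that all $\delta$-close $u,v$ satisfy
\begin{equation}
|h(u)-h(v)|\log\frac1{|u-v|}\le\epsilon\label{G1}
\end{equation}
and
\begin{equation}
\pi\big(\theta_{s(u-v)}Z_v,\,Z_u\big)\le\epsilon\quad(s\ge0).\label{G2}
\end{equation}
If $Z_v$ is sssi then (\ref{G2}) just says that
$\pi(Z_v,Z_u)\le\epsilon$.

\section{Restrictions on local forms}

Throughout this section $Y\in\cK$ is $h(u)$-localisable in $\cK$ at each
$u\in E$, and $Z_u=Y_u'$. We begin by showing that, for limits of the
form (\ref{loc}), the exceptional null set in Falconer's theorem is
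countable.

\begin{theo}\label{count}
The local form $Z_u$ is sssi for all but countably many $u\in E$.
\end{theo}

\begin{proof}
For $u\in E$ and $k\in\N$ choose $N_k(u)\in\N$ such that
$\pi(Y_{u,r},Z_u)<1/k$ whenever $r<1/N_k(u)$. The triples
$(u,Z_u,(N_k(u))_k)$ form a subset of a separable metrisable space, so
only countably many of them are isolated in that subset.

Suppose that the triple of $u$ is not isolated. Then there are
$\sigma\in\{-1,1\}$ and points $v_n=u+\sigma r_n\in E$, with
$r_n\searrow0$, such that $\pi(Z_{v_n},Z_u)\to0$ and, for each $k$,
$N_k(v_n)=N_k(u)$ for all large $n$. Hence $\pi(Y_{v_n,r_n},Z_u)\to0$.
By (\ref{shift}), $Y_{v_n,r_n}$ is a positive multiple of
$\theta_\sigma Y_{u,r_n}$, which converges to $\theta_\sigma Z_u$ by
(B). This limit is non-trivial because
$\theta_{-\sigma}\theta_\sigma Z_u=Z_u$. So (A) gives
$\theta_\sigma Z_u\ed cZ_u$ for some $c>0$.

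By self-similarity, for every $s>0$,
$$\theta_{\sigma s}Z_u\ed s^{h(u)}(\theta_\sigma Z_u)(\cdot/s)
\ed cs^{h(u)}Z_u(\cdot/s)\ed cZ_u.$$
As $\theta_{2\sigma}=\theta_\sigma\theta_\sigma$ we get
$cZ_u\ed c^2Z_u$, so $c=1$. Applying $\theta_{-\sigma s}$ to both sides
deals with shifts of the other sign.
\end{proof}

The next lemma describes the sets on which the enlargements stay close
to one sssi process.

\begin{lem}\label{closed}
Suppose that every $Z_u$ is non-degenerate. Let $Z\in\cK$ be a
non-degenerate sssi process and let $\gamma>0$. For all sufficiently
small $\eta>0$ and all $N\in\N$, the set
$$A(Z,\eta,N)=\{u\in E:\ \pi(Y_{u,r},Z)\le\eta\mbox{ for all }0<r<1/N\}$$
is closed in $E$, and any two of its points with $0<|u-v|<1/N$ satisfy
\begin{equation}
|h(u)-h(v)|\log\frac1{|u-v|}\le\gamma.\label{pair}
\end{equation}
\end{lem}

\begin{proof}
If (\ref{pair}) failed for arbitrarily small $\eta$, there would be
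points $u_n$ and $v_n=u_n+r_n$ such that $Y_{u_n,r_n}$ and $Y_{v_n,r_n}$
both tend to $Z$ in $\pi$, while $c_n=r_n^{h(v_n)-h(u_n)}$ satisfies
$|\log c_n|>\gamma$. But
$$Y_{u_n,r_n}(1)=-c_nY_{v_n,r_n}(-1),$$
and $-Z(-1)\ed Z(1)$ is not almost surely zero. So $c_n\to1$ by (A) and
(B), a contradiction.

Choose $K$ with $\P(1/K<\Lambda(Z)<K)>\frac12$. By (B) we may take
$\eta$ so small that, in addition,
\begin{equation}
\pi(V,Z)\le\eta\quad\mbox{implies}\quad
\P(1/K<\Lambda(V)<K)>\tfrac12.\label{mass}
\end{equation}
Let $u_n\in A(Z,\eta,N)$ converge to $v\in E$. By (\ref{pair}), $h(u_n)$
has a finite limit $h^*$. For fixed $r$ we have
$Y_{u_n,r}\Rightarrow r^{h(v)-h^*}Y_{v,r}$. (In $\cD$ this uses the
almost sure continuity of $Y$ at $v$, which follows from localisability
at $v$.) Therefore
$$\pi\big(r^{h(v)-h^*}Y_{v,r},Z\big)\le\eta\quad(0<r<1/N).$$
As $r\to0$, $\Lambda(Y_{v,r})$ converges in distribution to
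$\Lambda(Z_v)$, which is almost surely positive. If $h^*\ne h(v)$, then
$r^{h(v)-h^*}\Lambda(Y_{v,r})$ tends to $0$ or to $\infty$ in
probability, contrary to (\ref{mass}). Thus $h^*=h(v)$ and
$v\in A(Z,\eta,N)$.
\end{proof}

\begin{theo}\label{nec}
If every $Z_u$ is non-degenerate then $\{Z_u:u\in E\}$ is coherent.
\end{theo}

\begin{proof}
Fix $\epsilon>0$ and let $E_0$ be the set of $w\in E$ with $Z_w$ sssi.
For $w\in E_0$ use (A) to choose $\gamma_w,\eta_w\in(0,\epsilon/2)$ such
that
\begin{equation}
\pi(cV,Z_w)\le\eta_w\ \mbox{ and }\ |\log c|\le2\gamma_w
\quad\mbox{imply}\quad\pi(V,Z_w)\le\epsilon/2.\label{stab}
\end{equation}
Reduce $\eta_w$ so that Lemma \ref{closed} applies with $Z=Z_w$ and
$\gamma=\gamma_w$. By separability, countably many of the open
$\pi$-balls with centres $Z_w$ and radii $\eta_w$ cover
$\{Z_u:u\in E_0\}$. The corresponding sets $A(Z_w,\eta_w,N)$, $N\in\N$,
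cover $E_0$. Adding the countably many singletons of $E\setminus E_0$,
we get relatively closed sets $A_1,A_2,\ldots$ that cover $E$.

Let $i(u)$ be the least $i$ with $u\in A_i$. Choose $\delta(u)\in(0,1)$
so small that:
\begin{itemize}
\item[(i)] $(u-\delta(u),u+\delta(u))$ misses $A_i$ for all $i<i(u)$;
\item[(ii)] $\delta(u)\le1/N$ if $A_{i(u)}$ is the set
$A(Z_w,\eta_w,N)$;
\item[(iii)] each of $(u-\delta(u),u)$ and $(u,u+\delta(u))$ either
misses $A_{i(u)}$ or contains points of it arbitrarily near $u$.
\end{itemize}
Let $u,v$ be $\delta$-close. By (i), $i(u)=i(v)$, and the set with this
index is not a singleton, so it is some $A=A(Z_w,\eta_w,N)$. Now
(\ref{G1}) follows from (ii) and (\ref{pair}). Both $Z_u$ and $Z_v$ are
within $\eta_w$ of $Z_w$, which gives (\ref{G2}) for $s=0$.

Let $s>0$ and $\sigma=s(u-v)$. By (iii) there are $v_n\in A$ tending to
$v$ from the side on which $u$ lies. Then $r_n=(v_n-v)/\sigma$ is
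positive and tends to $0$. By (\ref{shift}) and (\ref{pair}), for large
$n$ we have $Y_{v_n,r_n}=c_n\theta_\sigma Y_{v,r_n}$ with
$$|\log c_n|\le\gamma_w\frac{\log(1/r_n)}{\log(1/|v_n-v|)}\le2\gamma_w.$$
So $\pi(\theta_\sigma Y_{v,r_n},Z_w)\le\epsilon/2$ by (\ref{stab}).
Letting $n\to\infty$ gives $\pi(\theta_\sigma Z_v,Z_w)\le\epsilon/2$,
and (\ref{G2}) follows.
\end{proof}

Some non-degeneracy is needed here. Let $q$ be a random variable with
rational values, taking each with positive probability, and put
$Y(t)=t+|t-q|^{1/2}$. Then $Y$ is localisable everywhere, with
$h=\frac12$ on the rationals and $h=1$ elsewhere. By Proposition
\ref{logreg}(b) below, this $h$ cannot belong to a coherent family.

\section{Processes with a given coherent family of local forms}

We now fix a coherent family $\{Z_u:u\in E\}$ in $\cK$ and build a
process with these local forms. Let $\delta_k$ be a gauge for
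$\epsilon=1/k$. Since a gauge may always be decreased, we assume that
$$1/h(u)\ge\delta_1(u)\ge\delta_2(u)\ge\cdots\quad(u\in E).$$
For $m\ge1$ and $j\in\Z$ we say that $J_{m,j}=[j2^{-m},(j+2)2^{-m}]$ has
{\it level} $m$. Let $\cJ$ be the countable collection of those
$J_{m,j}$ that meet $E$.

The first lemma selects the local form to be used on each interval.

\begin{lem}\label{select}
There are points $x_J\in J\cap E$ $(J\in\cJ)$ with the following
property. For each $u\in E$, as the level $m$ of $J\ni u$ tends to
infinity,
\begin{equation}
m|h(x_J)-h(u)|\to0\quad\mbox{and}\quad
\sup_{s\ge0}\pi\big(\theta_{s(u-x_J)}Z_{x_J},Z_u\big)\to0.\label{sel}
\end{equation}
\end{lem}

\begin{proof}
For $J$ of level $m$, take the largest $l\le m$ such that
$\delta_l(x)>|J|$ for some $x\in J\cap E$, and let $x_J$ be such a
point. If there is no such $l$, choose $x_J\in J\cap E$ arbitrarily.

Fix $u$ and $k$. If $u\in J$, $m\ge k$ and $|J|<\delta_k(u)$, then
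$l\ge k$, so $\delta_k(x_J)>|J|$. Either $x_J=u$, and both expressions
in (\ref{sel}) vanish, or $u$ and $x_J$ are $\delta_k$-close. In the
second case (\ref{G1}) and (\ref{G2}) hold with $\epsilon=1/k$, and
$\log(1/|u-x_J|)\ge(m-1)\log2$.
\end{proof}

Points near $u$ may have much rougher local forms than $u$ itself. To
stop these from affecting the limit at $u$, we shall truncate the
process used on $J$. For $J\in\cJ$ of level $m$, call $(v,\rho)$
{\it admissible} if
$$v\in E,\qquad 2^{\sqrt m-m}\le\rho<\delta_1(v),\qquad
J\subset[v-\rho,v+\rho].$$
The truncation height is
\begin{equation}
\tau_J=m^{-2}\inf\big(\{1\}\cup\{\rho^{h(v)}:(v,\rho)
\mbox{ is admissible}\}\big).\label{cap}
\end{equation}
Along the intervals containing a fixed point, this height is eventually
much larger than the natural size of the process.

\begin{lem}\label{caps}
For each $u\in E$ we have $2^{mh(u)}\tau_J\to\infty$ as the level $m$ of
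$J\ni u$ tends to infinity.
\end{lem}

\begin{proof}
Let $(v,\rho)$ be admissible, so that $|u-v|\le\rho$. If
$\rho<\delta_1(u)$, then $u$ and $v$ are equal or $\delta_1$-close. Thus
$|h(u)-h(v)|\log(1/\rho)\le1$ and
$$\rho^{h(v)}\ge e^{-1}\rho^{h(u)}\ge e^{-1}2^{(\sqrt m-m)h(u)}.$$
Otherwise $\delta_1(u)\le\rho<\delta_1(v)\le1/h(v)$, so
$\rho^{h(v)}\ge\delta_1(u)^{1/\delta_1(u)}$, a positive number depending
only on $u$. Hence $2^{mh(u)}\tau_J\ge e^{-1}m^{-2}2^{\sqrt m\,h(u)}$
for all large $m$.
\end{proof}

We also need to remove the fine detail from a path. Let $\Delta$ be the
middle-third Cantor set. If $\cK$ is $\cP$ or $\cC$, let
$\phi:[0,1]\to[0,1]$ be the Cantor function, and if $\cK=\cD$ let
$\phi=0$. For a grid $G=g_0+\ell\Z$ of mesh $\ell$ and any function $y$,
define
$$Q_Gy(g+s\ell)=(1-\phi(s))\,y(g)+\phi(s)\,y(g+\ell)
\quad(g\in G,\ 0\le s<1).$$
Then $Q_Gy$ is continuous in the first two cases and c\`adl\`ag in the
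third. It is constant on every interval that misses $G+\ell\Delta$.
(Linear interpolation would lack this property and would be unsuitable
when $h\ge1$.)

\begin{lem}\label{sample}
Let $u\in E$, let $J_n\ni u$ have levels tending to infinity, and write
$x_n=x_{J_n}$. Let $V_n\ed\theta_{s_n(u-x_n)}Z_{x_n}$ with $s_n\ge0$,
and let $G_n$ be grids with meshes tending to $0$. Then
$V_n\Rightarrow Z_u$ and $\theta_0Q_{G_n}V_n\Rightarrow Z_u$. If
$\cK=\cP$ then, moreover,
\begin{equation}
(V_n(t_{n,1}),\ldots,V_n(t_{n,l}))\cd(Z_u(t_1),\ldots,Z_u(t_l))
\quad\mbox{whenever }t_{n,i}\to t_i.\label{moving}
\end{equation}
\end{lem}

\begin{proof}
By (\ref{sel}), $\pi(V_n,Z_u)\to0$.

First let $\cK$ be $\cC$ or $\cD$. Almost surely $Z_u$ is continuous and
zero at $0$. By Skorohod's representation theorem it is therefore enough
to note that $y_n\to y$ in the path space implies $Q_{G_n}y_n\to y$. In
$C(\R)$ this follows from uniform continuity on bounded intervals. In
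$D(\R)$, fix a bounded interval and $\epsilon>0$. For large $n$ there
are step functions $z_n$ and $z$, uniformly within $\epsilon$ of $y_n$
and $y$ on a slightly larger interval, such that $z_n$ has the same
successive values as $z$ and its jump times converge to those of $z$.
The functions $Q_{G_n}z_n$ are related to $z$ in the same way and are
within $\epsilon$ of $Q_{G_n}y_n$, which gives the claim.

Now let $\cK=\cP$. It suffices to prove (\ref{moving}), since
$Q_{G_n}V_n(t)$ lies between the values of $V_n$ at the two grid points
adjacent to $t$. By passing to subsequences we may suppose that
$x_n-u$ is always zero, always negative or always positive. In the first
case $V_n\ed Z_u$ and (\ref{moving}) follows from continuity in
probability. The other two cases are symmetric, so assume that $x_n<u$.

Let $K\in\N$ and let $w_n\ge-K$ be any sequence. By (\ref{sel}),
$\theta_{w_n+K}Z_{x_n}\to Z_u$ in $\pi$. Evaluating at the times $1-K$
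and $-K$ gives
$$Z_{x_n}(w_n+1)-Z_{x_n}(w_n)\cd Z_u(1-K)-Z_u(-K).$$
The choice $w_n=0$ shows that this limit has the law of $Z_u(1)$. If
$t_n\to t<q$, then $w_n=(s_n(u-x_n)+t_n)/(q-t_n)$ is bounded below for
large $n$, so by self-similarity
$$V_n(q)-V_n(t_n)\ed(q-t_n)^{h(x_n)}
\big(Z_{x_n}(w_n+1)-Z_{x_n}(w_n)\big)\cd(q-t)^{h(u)}Z_u(1).$$
Take rationals $q_i>t_i$. We have $(V_n(q_i))_i\cd(Z_u(q_i))_i$, and the
limits of the errors $V_n(q_i)-V_n(t_{n,i})$ tend to $0$ in probability
as $q_i\searrow t_i$. Since $Z_u$ is continuous in probability,
(\ref{moving}) follows.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $\cK$ be $\cP$, $\cC$ or $\cD$ and let $E\subset\R$. For each
$u\in E$ let $Z_u\in\cK$ be a non-trivial $h(u)$-self-similar process.

$(a)$ If $\{Z_u:u\in E\}$ is coherent, there is a process $Y$ that is
$h(u)$-localisable in $\cK$ at every $u\in E$, with $Y_u'\ed Z_u$. Its
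paths are bounded, and they are continuous if $\cK$ is $\cP$ or $\cC$.

$(b)$ If the $Z_u$ are non-degenerate, a process in $\cK$ with these
local forms exists if and only if the family is coherent.
\end{theo}

\begin{proof}
Part (b) follows from (a) and Theorem \ref{nec}. For (a), take the
following independent random objects:
\begin{itemize}
\item a shift $\xi$, uniform on $[0,1)$;
\item levels $M_i$ $(i\ge0)$, with $M_i$ uniform on
$\{2^i,\ldots,2^{i+1}-1\}$;
\item a jointly measurable copy $Z^J$ of $Z_{x_J}$ for each $J\in\cJ$.
\end{itemize}
(A process that is continuous in probability has a jointly measurable
version.) Let $G(m)=\xi+2^{-m}\Z$. If $t\in[g,g+2^{-m})$ with
$g\in G(m)$, put $J_m(t)=J_{m,\lfloor2^mg\rfloor}$; this interval
contains $t$. With $J=J_m(t)$, define
$$X_m(t)=\max\big\{-\tau_J,\ \min\{Z^J(t-x_J),\tau_J\}\big\}$$
if $J\in\cJ$, and $X_m(t)=0$ otherwise. Finally set
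\begin{equation}
Y=\sum_{i=0}^\infty W_i,\qquad W_i=Q_{G(M_{i+1})}X_{M_i}.\label{Ydef}
\end{equation}
Since $|W_i|\le M_i^{-2}\le4^{-i}$, the series converges uniformly. So
$Y$ is bounded, and is continuous or c\`adl\`ag as required.

Fix $u\in E$, write $h=h(u)$, and for small $r$ put $L=\log_2(1/r)$. Let
$\Omega_r$ be the set of values of $\omega=(\xi,M_0,M_1,\ldots)$ for
which
\begin{gather}
\mbox{no $M_i$ lies in }[L-2\sqrt L,\,L+2\sqrt L],\label{good1}\\
[u-Lr,u+Lr]\mbox{ misses }G(k)+2^{-k}\Delta
\quad(1\le k\le L-2\sqrt L).\label{good2}
\end{gather}
An integer $k$ is one of the $M_i$ with probability at most $2/k$, so
(\ref{good1}) fails with probability $O(L^{-1/2})$. The
$\epsilon$-neighbourhood of $\Delta$ has measure $O(\epsilon^{1/3})$ for
$\epsilon\le1$, and $2^k(u-\xi)$ is uniform modulo $1$. So (\ref{good2})
fails with probability at most a constant multiple of
$$\sum_{k\le L-2\sqrt L}(L2^{k-L})^{1/3}
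=O\big((L2^{-2\sqrt L})^{1/3}\big).$$
Hence $\P(\Omega_r)\to1$.

As $\omega$ is independent of the $Z^J$, it is now enough to show that
$Y_{u,r}\Rightarrow Z_u$ when $r$ tends to $0$ along any sequence and
$\omega$ is given any non-random value in $\Omega_r$ for each $r$. We
work in this setting from here on. Let $j$ be the last index with
$M_j\le L$, and put $m=M_j$ and $m'=M_{j+1}$. Since $m'<4m$,
(\ref{good1}) gives
\begin{equation}
L/4<m<L-2\sqrt L,\qquad m'>L+2\sqrt L.\label{levels}
\end{equation}
Fix $T\ge1$. We examine the terms of (\ref{Ydef}) on $I=[u-Tr,u+Tr]$ for
small $r$, in three groups.

(i) Let $i<j$. Then $M_{i+1}\le m$, so $W_i$ is constant on $I$ by
(\ref{good2}).

(ii) Let $i>j$ and $k=M_i$, so that $k>L+2\sqrt L$. On $I$, the values
of $W_i$ are convex combinations of values $X_k(g)$ with
$|g-u|\le Tr+2^{-k}$. The intervals $J_k(g)$ lie in $[u-2Tr,u+2Tr]$.
Also $k-\sqrt k\ge L$, so $2^{\sqrt k-k}\le2Tr<\delta_1(u)$. Thus
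$(u,2Tr)$ is admissible for each of these intervals that belongs to
$\cJ$, and (\ref{cap}) gives
$$\sum_{i>j}\sup_I|W_i|\le(2Tr)^h\sum_{k>L}k^{-2}=o(r^h).$$

(iii) It remains to consider $W_j$. On $I$ it depends only on values of
$X_m$ in $[u-2Tr,u+2Tr]$. By (\ref{good2}) this interval misses $G(m)$,
so $J_m(\cdot)$ takes a single value $J\ni u$ on it. Put $x=x_J$ and
define $V$ by
\begin{equation}
Z^J(u+rt-x)=Z^J(u-x)+r^{h(x)}V(t)\quad(t\in\R).\label{split}
\end{equation}
By self-similarity $V\ed\theta_{(u-x)/r}Z_x$, so Lemma \ref{sample}
applies to $V$. From (\ref{sel}) and (\ref{levels}),
\begin{equation}
r^{h(x)-h}\to1\quad\mbox{and}\quad2^{m(h(x)-h)}\to1.\label{norm}
\end{equation}

We check that truncation is unlikely to occur. If $x\neq u$ then
$Z^J(u-x)\ed|u-x|^{h(x)}Z_x(\pm1)$, where $|u-x|\le2^{1-m}$, and the
variables $Z_x(\pm1)$ are tight by (\ref{sel}). So $2^{mh}Z^J(u-x)$ is
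bounded in probability. The same is true of $2^{mh}r^{h(x)}V(t)$, by
Lemma \ref{sample}, (\ref{norm}) and $r\le2^{-m}$. This last bound holds
for the supremum over $|t|\le2T$ in $\cC$ and $\cD$, and along
convergent sequences of times in $\cP$. By Lemma \ref{caps},
$2^{mh}\tau_J\to\infty$. So with probability tending to $1$ the relevant
values of (\ref{split}) are not truncated, and then
$$\frac{W_j(u+rt)-W_j(u)}{r^h}=r^{h(x)-h}\,\theta_0Q_GV(t),
\qquad G=\frac{G(m')-u}{r}.$$
This holds simultaneously for $|t|\le T$ in $\cC$ and $\cD$, and for any
fixed finite set of such $t$ in $\cP$.

The mesh of $G$ is $2^{L-m'}\le2^{-2\sqrt L}$, so
$r^{h(x)-h}\theta_0Q_GV\Rightarrow Z_u$ by Lemma \ref{sample} and
(\ref{norm}). By (i)--(iii), the difference between this process and
$Y_{u,r}$ tends to $0$ in probability, uniformly on bounded intervals in
$\cC$ and $\cD$, and at each time in $\cP$. Therefore
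$Y_{u,r}\Rightarrow Z_u$.
\end{proof}

\section{Multifractional and multistable local forms}

For sssi families the two parts of coherence can be checked separately.
Call $h$ {\it log-regular} on $E$ if for each $\epsilon>0$ there is a
gauge $\delta$ such that (\ref{G1}) holds for all $\delta$-close $u,v$.
Call a map $f$ from $E$ to a metric space {\it gauge continuous} if the
same holds with $d(f(u),f(v))\le\epsilon$ in place of (\ref{G1}).
Log-regular functions are gauge continuous. By the theorem of Lee, Tang
and Zhao \cite{LTZ}, a function $f:\R\to\R$ is gauge continuous if and
only if it is of {\it Baire class one}, that is a pointwise limit of
continuous functions; see \cite{FC} for maps between separable metric
spaces.

\begin{cor}\label{sssi}
A family $\{Z_u:u\in E\}$ of non-degenerate sssi processes in $\cK$ is
the family of local forms on $E$ of a process in $\cK$ if and only if
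$h$ is log-regular and $u\mapsto Z_u$ is gauge continuous for $\pi$.
\end{cor}

\begin{proof}
This is Theorem \ref{main}(b), since the minimum of two gauges is a
gauge.
\end{proof}

The following proposition indicates how restrictive log-regularity is.

\begin{prop}\label{logreg}
$(a)$ Let $E$ be the union of relatively closed sets $F_1,F_2,\ldots$.
Suppose that for all $i$ and $u\in F_i$ we have
$(h(v)-h(u))\log|v-u|\to0$ as $v\to u$ in $F_i$. Then $h$ is
log-regular. Likewise, a map whose restriction to each $F_i$ is
continuous is gauge continuous.

$(b)$ If $h$ is log-regular on $\R$ and $\epsilon>0$, then every open
interval has an open subinterval on which $(\ref{G1})$ holds for all
distinct $u,v$.
\end{prop}

\begin{proof}
(a) Let $F_i$ be the first set containing $u$. Take $\delta(u)$ less
than the distance from $u$ to the earlier sets, and so small that the
required inequality holds for all $v\in F_i$ within $\delta(u)$ of $u$.
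Two $\delta$-close points have the same first set, so the inequality
holds for them.

(b) Let $\delta$ be a gauge for $\epsilon$. By Baire's category theorem,
some set $F=\{u:\delta(u)>1/n\}$ is dense in a subinterval $I$, which we
take of length less than $1/n$. Then (\ref{G1}) holds on $F\cap I$. If
$u_i\in F$ and $u_i\to u$, then $u_i$ and $u$ are eventually equal or
$\delta$-close, so $h(u_i)\to h(u)$. Hence (\ref{G1}) extends to $I$.
\end{proof}

Part (a) yields a converse to the almost everywhere theorem of
\cite{F1,F2}. Let $u\mapsto Z_u$ be any Lebesgue measurable family of
non-trivial sssi laws on $\R$ with $h$ log-regular, for instance
constant. By Lusin's theorem it is continuous on each of countably many
closed sets whose union has full measure. So by Theorem \ref{main}(a)
there is a process with $Y_u'\ed Z_u$ for almost all $u$.

Part (b) excludes some continuous functions. For example, let
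$$h(u)=\frac12+\frac15\sum_{n=1}^\infty n^{-2}\,
{\rm dist}(2^{2^n}u,\Z).$$
Let $u$ be a dyadic rational and $v_n=u+2^{-2^n-1}$. For large $n$, in
passing from $u$ to $v_n$ the $n$th term of the series changes by
$\frac12n^{-2}$. The later terms do not change, and the earlier ones
change by at most $n2^{-2^{n-1}}$ in total. So
$|h(v_n)-h(u)|\log(1/|v_n-u|)\to\infty$. Thus no process at all has
index-$h(u)$ fractional Brownian motion as its local form at every $u$.

We illustrate Corollary \ref{sssi} with the stable processes studied in
\cite{FL}. For $0<\alpha\le2$ let $M_\alpha$ be a symmetric
$\alpha$-stable random measure with Lebesgue control measure, and let
$L_\alpha$ be the associated L\'evy motion. For $0<h<1$ the linear
fractional stable motion
$$L_{\alpha,h}(t)=\int k_{\alpha,h}(t,x)M_\alpha(dx),\qquad
k_{\alpha,h}(t,x)=(t-x)_+^{h-1/\alpha}-(-x)_+^{h-1/\alpha},$$
is $h$-self-similar with stationary increments \cite[Chapter 7]{ST}.
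Here $y_+^c$ means $y^c$ for $y>0$ and $0$ otherwise. When $\alpha=2$
the process is a fractional Brownian motion.

\begin{theo}[Linear multistable multifractional local forms]\label{lmm}
Let $a:\R\to(0,\infty)$, $\alpha:\R\to(0,2]$ and $h:\R\to(0,1)$. There
is a process that is $h(u)$-localisable at every $u\in\R$ with local
form $a(u)L_{\alpha(u),h(u)}$ if and only if $a$ and $\alpha$ are of
Baire class one and $h$ is log-regular.

The process may then be taken to have continuous paths. If $h>1/\alpha$
everywhere, or if $\alpha\equiv2$, it may be taken to be strongly
localisable in $C(\R)$ at every point.
\end{theo}

\begin{proof}
We first note that if $f$ is gauge continuous and $g$ is continuous on
its range, then $g\circ f$ is gauge continuous. Let
$\delta_1\ge\delta_2\ge\cdots$ be gauges for $f$ with tolerances $1/k$.
Choose $k(u)$ such that $d(y,f(u))\le1/k(u)$ implies
$d(g(y),g(f(u)))\le\epsilon$, and put $\delta(u)=\delta_{k(u)}(u)$. If
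$u,v$ are $\delta$-close and, say, $k(u)\le k(v)$, then they are
$\delta_{k(u)}$-close, so $d(g(f(v)),g(f(u)))\le\epsilon$.

The finite dimensional distributions of $L_{\alpha,h}$ have
characteristic functions
$$\exp\Big(-\int\Big|\sum_{i=1}^l\lambda_ik_{\alpha,h}(t_i,x)
\Big|^\alpha dx\Big).$$
Put $t_0=0$. Locally uniformly in $(\alpha,h)$, and for some
$\epsilon>0$, the integrand is $O(\sum_{i=0}^l|x-t_i|^{\epsilon-1})$ on
bounded sets and $O(|x|^{-1-\epsilon})$ at infinity. By dominated
convergence, $(a,\alpha,h)\mapsto aL_{\alpha,h}$ is continuous into
$\cP$. We also have
$\E|L_{\alpha,h}(t)-L_{\alpha,h}(s)|^p\le c|t-s|^{ph}$, locally
uniformly in the parameters, for $p<\alpha$, and for all $p$ if $\alpha$
is fixed at $2$. If $h>1/\alpha$ or $\alpha\equiv2$ we may take $ph>1$,
and Kolmogorov's tightness criterion gives continuity into $\cC$.
Sufficiency now follows from Corollary \ref{sssi} and Theorem
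\ref{main}(a).

Conversely, if the process exists then $h$ is log-regular and the law of
$a(u)L_{\alpha(u),h(u)}(1)$ is gauge continuous in $u$. This law has
characteristic function $\exp(-|\sigma(u)\lambda|^{\alpha(u)})$, where
$\sigma=a\|k_{\alpha,h}(1,\cdot)\|_\alpha>0$. Both $\alpha$ and $\sigma$
are continuous functions of its values at $\lambda=1,2$, and $a$ is a
continuous function of $(\sigma,\alpha,h)$. So $\alpha$ and $a$ are
gauge continuous, that is of Baire class one.
\end{proof}

The same proof applies to the well-balanced kernel
$|t-x|^{h-1/\alpha}-|x|^{h-1/\alpha}$ of \cite[Theorem 9.3]{FL},
provided that $h\neq1/\alpha$ everywhere so that the kernel is non-zero.

\begin{theo}[Multistable L\'evy local forms]\label{levy}
Let $a:\R\to(0,\infty)$ and $\alpha:\R\to(0,2]$. There is a process that
is $1/\alpha(u)$-localisable at every $u\in\R$ with local form
$a(u)L_{\alpha(u)}$ if and only if $a$ is of Baire class one and
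$1/\alpha$ is log-regular. It may then be taken to be strongly
localisable in $D(\R)$ at every point.
\end{theo}

\begin{proof}
L\'evy processes converge in distribution for the Skorohod topology when
their values at time $1$ do \cite[Chapter 15]{Ka}. So
$(a,\alpha)\mapsto aL_\alpha$ is continuous into $\cD$, and we may argue
as in Theorem \ref{lmm} with $h=1/\alpha$ and $\sigma=a$.
\end{proof}

\section{Multistable processes given by Poisson sums}

We finally determine how much regularity of $\alpha$ is needed by the
diagonal process of \cite[Theorem 9.2]{FL}.

Let $({\cal X},\mu)$ be a $\sigma$-finite measure space, and let $\Pi$
be a Poisson process on ${\cal X}\times\R$ whose mean measure is the
product of $\mu$ and Lebesgue measure. Fix $0<a<b<2$ and
$0<p<\min\{a,1\}$. Write $\cF_{a,b}=L^a(\mu)\cap L^b(\mu)$,
$\|g\|_{a,b}=\|g\|_a+\|g\|_b$ and
$y^{\langle c\rangle}={\rm sign}(y)|y|^c$. For $g\in\cF_{a,b}$ put
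$$S_\beta g=\sum_{(\X,\Y)\in\Pi}g(\X)\Y^{\langle-1/\beta\rangle},\qquad
S_\beta'g=\sum_{(\X,\Y)\in\Pi}g(\X)\Y^{\langle-1/\beta\rangle}\log|\Y|,$$
for $a\le\beta\le b$ and $a<\beta<b$ respectively. These are the almost
sure limits of the finite sums over $R_n={\cal X}_n\times[-n,n]$, where
the ${\cal X}_n$ have finite measure and increase to ${\cal X}$. The
variable $S_\beta g$ is symmetric $\beta$-stable with scale proportional
to $\|g\|_\beta$. See \cite[Proposition 8.2 and (9.1)]{FL}.

We use the contraction principle and L\'evy's inequalities in the
following forms \cite[Theorem 4.4 and Proposition 2.3]{LT}. For vectors
$e_i$ in a normed space, independent uniform signs $\varepsilon_i$ and
numbers $|c_i|\le1$,
$$\P\big(\|{\textstyle\sum}c_i\varepsilon_ie_i\|>z\big)
\le2\P\big(\|{\textstyle\sum}\varepsilon_ie_i\|>z\big).$$
If $\Sigma$ is a sum of independent symmetric vectors, the probability
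that some partial sum has norm exceeding $z$ is at most
$2\P(\|\Sigma\|>z)$, and so is the probability that some single term
does. These apply to our sums because, given the points $(\X,|\Y|)$, the
signs of the $\Y$ are independent and uniform.

\begin{lem}\label{taylor}
Let $a<\beta<b$ and $\kappa=\min\{1/a-1/\beta,\,1/\beta-1/b\}$. Let
$g_1,\ldots,g_l\in\cF_{a,b}$, and let $1/\beta_i=1/\beta-\lambda_i$
where $|\lambda_i|\le\lambda\le\kappa/2$. Put
$\Gamma=\E\max_i|S_ag_i|^p+\E\max_i|S_bg_i|^p$. Then
$$\E\max_i|S_\beta'g_i|^p\le c\,\Gamma,\qquad
\E\max_i|S_{\beta_i}g_i-S_\beta g_i-\lambda_iS_\beta'g_i|^p
\le c\lambda^{2p}\Gamma,$$
where $c$ depends only on $\kappa$ and $p$.
\end{lem}

\begin{proof}
Let $w_k(y)=y^{\langle-1/\beta\rangle}(\log|y|)^k/k!$, so that
$y^{\langle-1/\beta_i\rangle}=\sum_{k\ge0}\lambda_i^kw_k(y)$. Since
$z^k/k!\le\kappa^{-k}e^{\kappa z}$ for $z\ge0$,
$$|w_k(y)|\le\kappa^{-k}|y|^{-1/a}\quad(|y|\le1),\qquad
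|w_k(y)|\le\kappa^{-k}|y|^{-1/b}\quad(|y|>1).$$
Apply the contraction principle in $\R^l$, with the maximum norm, to
these two ranges separately. Then use L\'evy's inequality to compare the
sums over $R_n$ with the full sums $S_ag_i$ and $S_bg_i$. As $p<1$, this
gives
$$\E\max_i\Big|\sum_{(\X,\Y)\in\Pi\cap R_n}g_i(\X)w_k(\Y)\Big|^p
\le4\kappa^{-kp}\Gamma.$$
For sums over $R_n$, the first estimate is the case $k=1$, and the
second follows on multiplying by $\lambda^{kp}$ and summing over
$k\ge2$. Fatou's lemma completes the proof.
\end{proof}

Let $U$ be a compact interval with $u$ in its interior. Let
$\alpha:U\to(a,b)$ be continuous at $u$, and let
$f(t,v,\cdot)\in\cF_{a,b}$ for $t,v\in U$. As in \cite{FL}, define
$$X(t,v)=S_{\alpha(v)}f(t,v,\cdot),\qquad Y(t)=X(t,t).$$
We abbreviate $f^v=f(v,v,\cdot)$ and $g^v=f(v,v,\cdot)-f(v,u,\cdot)$.

\begin{theo}\label{diag}
Suppose that $X(\cdot,u)$ is $h$-localisable at $u$ with local form $Z$,
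that $\sup_{v\in U}\|f^v\|_{a,b}<\infty$, and that
$\|g^v\|_{\alpha(u)}=o(|v-u|^h)$. Consider the condition
\begin{equation}
\alpha(v)-\alpha(u)=o(|v-u|^h)\quad(v\to u).\label{sharp}
\end{equation}

$(a)$ If $(\ref{sharp})$ holds then $Y$ is $h$-localisable at $u$ with
local form $Z$.

$(b)$ Conversely, if $Y$ is $h$-localisable at $u$ with local form $Z$
and $\|f^u\|_{a,b}\neq0$, then $(\ref{sharp})$ holds.

$(c)$ Suppose that $X(\cdot,u)$ is strongly $h$-localisable at $u$ in
$C(\R)$ (resp.\ $D(\R)$) and that $Y$ has a continuous (resp.\
c\`adl\`ag) version. Suppose also that, with suprema over rational
$v\in U$,
\begin{equation}
\E\sup_v|S_af^v|^p+\E\sup_v|S_bf^v|^p<\infty\label{bdd}
\end{equation}
and
\begin{equation}
r^{-h}\sup_{|v-u|\le r}|S_{\alpha(u)}g^v|\to0
\quad\mbox{in probability as }r\to0.\label{gsmall}
\end{equation}
Then $(\ref{sharp})$ implies that $Y$ is strongly $h$-localisable at $u$
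with local form $Z$.
\end{theo}

\begin{proof}
Put $\beta=\alpha(u)$ and $\lambda(v)=1/\beta-1/\alpha(v)$, and shrink
$U$ so that $|\lambda(v)|\le\kappa/2$. Condition (\ref{sharp}) is
equivalent to $\lambda(v)=o(|v-u|^h)$. Let
$$\widetilde Y(v)=S_\beta f^v=X(v,u)+S_\beta g^v.$$
By the hypothesis on $g^v$, the process $\widetilde Y$ is
$h$-localisable at $u$ with local form $Z$. Also
$\widetilde Y(u)=Y(u)$.

(a) Lemma \ref{taylor} with $l=1$ gives
$\E|Y(v)-\widetilde Y(v)|^p=O(|\lambda(v)|^p)=o(|v-u|^{hp})$. So
$Y_{u,r}(t)-\widetilde Y_{u,r}(t)\to0$ in probability for each $t$.

(b) Since $\widetilde Y(v)\to\widetilde Y(u)$ in probability,
$\|f^v-f^u\|_\beta\to0$. The $f^v$ are bounded in $\cF_{a,b}$, so
H\"older's inequality gives $\|f^v-f^u\|_{a',b'}\to0$ for
$a<a'<\beta<b'<b$. The first estimate of Lemma \ref{taylor}, used with
$a',b'$, shows that $S_\beta'f^v\to W:=S_\beta'f^u$ in probability.

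If (\ref{sharp}) fails, there are $c_0>0$, $\sigma\in\{-1,1\}$ and
$v_n=u+\sigma r_n$, with $r_n\searrow0$, such that
$|\lambda(v_n)|\ge c_0r_n^h$. By the second estimate of Lemma
\ref{taylor}, $W_n=(Y(v_n)-\widetilde Y(v_n))/\lambda(v_n)\to W$ in
probability. Moreover
$c_0|W_n|\le|Y_{u,r_n}(\sigma)|+|\widetilde Y_{u,r_n}(\sigma)|$. As a
limit of symmetric $\beta$-stable variables, $Z(\sigma)$ is symmetric
$\beta$-stable or zero, so
\begin{equation}
\P(c_0|W|>2z)\le2\P(|Z(\sigma)|\ge z)=O(z^{-\beta})
\quad(z\to\infty).\label{tail}
\end{equation}

On the other hand, let $\nu(z)$ be the mean number of terms of the sum
$W$ with modulus greater than $z$. Two applications of L\'evy's
inequalities give $4\P(|W|>z)\ge1-e^{-\nu(z)}$. Choose $c_1>0$ such that
$B=\{x:|f^u(x)|\ge c_1\}$ has positive measure. For any $K>0$ and all
large $z$, each point with $\X\in B$ and $|\Y|<(c_1K/z)^\beta$ has
$|\log|\Y||>K$, and so contributes such a term. Thus
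$z^\beta\nu(z)\ge2\mu(B)(c_1K)^\beta$ for large $z$. As $K$ is
arbitrary, $z^\beta\P(|W|>z)\to\infty$, contrary to (\ref{tail}).

(c) Apply Lemma \ref{taylor} to finite sets of rationals in
$[u-r,u+r]$. By (\ref{bdd}), (\ref{sharp}) and monotone convergence,
$$\E\sup_{|v-u|\le r}|Y(v)-\widetilde Y(v)|^p=o(r^{hp}).$$
With (\ref{gsmall}) this shows that
$r^{-h}\sup_{|v-u|<r}|Y(v)-X(v,u)|\to0$ in probability, and by right
continuity the supremum may be taken over real $v$. So the enlargements
of $Y$ and $X(\cdot,u)$ about $u$ differ by a process that tends to $0$
in probability, uniformly on bounded intervals. They therefore have the
same limit in distribution.
\end{proof}

Theorem \ref{diag} contains \cite[Theorem 9.2]{FL}, where we read part
(c) of that theorem for $h<1$, the range in which its proof applies. The
hypotheses there give our standing assumptions and (\ref{sharp})
directly, and (\ref{gsmall}) follows from the estimates in the proof of
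\cite[Theorem 7.3(b),(c)]{FL}. For (\ref{bdd}) we shrink $U$ and the
interval $[a,b]$. In part (b) of that theorem we may take $b<1$, and the
$f^v$ are dominated by one function in $\cF_{a,b}$, so the suprema are
bounded by positive stable variables. In part (c) we have
$\|f^v-f^{v'}\|_{a,b}\le c|v-v'|^\eta$ with $\eta>1/a$, and
Kolmogorov's criterion applies. Unlike that theorem, part (c) above
allows $\alpha(u)=1$, and allows jumps when $\alpha(u)>1$.

For example, take $f(t,v,x)={\bf 1}_{[0,t]}(x)$ with $\mu$ Lebesgue
measure and $\alpha$ continuous. At $u>0$ the diagonal process has the
same L\'evy local form as $X(\cdot,u)$ exactly when
$\alpha(v)-\alpha(u)=o(|v-u|^{1/\alpha(u)})$. If this holds throughout
an interval on which $\alpha\le1$, then $\alpha$ is constant there.
Theorem \ref{levy} shows how much of this restriction is due to the
diagonal construction.

\section{Further work}

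Several questions remain. The process (\ref{Ydef}) is bounded, so it is
not Gaussian or infinitely divisible even when its local forms are. We
do not know whether every coherent family of Gaussian local forms comes
from a Gaussian process. For local forms that vanish with positive
probability, coherence is sufficient but not necessary, and a different
criterion is required. It would also be natural to treat fields on
$\R^n$, and normalisations other than powers of $r$, as in
\cite{F1,SSH}.

\end{document}
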